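\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\bE{\mathbf E}
\newcommand\bP{\mathbf P}
\newcommand\ind{\mathbf 1}
\newcommand\e{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\cM{\mathcal M}
\newcommand\cG{\mathcal G}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\dd{\mathrm d}
\newcommand\vs{\varsigma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A classification of the rescaling limits of the\\ spatial Lambda-Fleming-Viot process with selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
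\maketitle

\begin{abstract}
We study sequences of spatial $\Lambda$-Fleming-Viot processes with selection in $\R^d$, with general joint distributions for the radii and impacts of events. We assume that these distributions converge in the L\'evy-Khintchine sense, that the limiting motion of a lineage is not compound Poisson, and that impacts stay away from one. We prove that the processes converge if and only if two real sequences do, both computed from the coalescence time of two neutral lineages. The first measures the effective strength of selection. The second measures genetic drift, and converges automatically when $d\ge2$. Together with the limiting event distributions, their limits determine the limiting process. The dual process then converges in total variation at fixed times, even if its branching rate diverges. When impacts vanish and selection is weak, every limit in dimension $d\ge 2$ solves a deterministic Fisher-KPP equation, with a renormalised selection coefficient. This confirms a conjecture of Etheridge, V\'eber and Yu. When impacts are fixed and radii are heavy-tailed, we obtain a one-parameter family of limits with selection in every dimension.
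\end{abstract}

\tableofcontents

\section{Introduction}

In a spatially structured population, the carriers of a favoured allele compete mainly with their own relatives. The selection that is visible over large scales can therefore be much weaker than the selection acting locally. The spatial $\Lambda$-Fleming-Viot process \cite{BEV10} is a convenient model in which to quantify this effect.

The version with selection (SLFVS) was constructed by Etheridge, V\'eber and Yu \cite{EVY}. They treated two radius distributions, a point mass and a power law of index $\alpha\in(1,2)$, with the impact, the selection coefficient and the spatial scale given by particular powers of $n$. Their Theorems 1.11 and 1.14 give convergence to the Fisher-KPP equation or its fractional analogue, with noise when $d=1$ and without noise when $d\geq2$. At the end of their Section 4 they conjecture that no other scaling with vanishing impact and weak selection retains the noise when $d\ge2$.

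Several further regimes have been treated, each by its own method. Forien and Penington \cite{FP} obtained deterministic limits and Gaussian fluctuations for small impacts. For bounded radii and fixed impact, the dual process converges to branching Brownian motion when $d\ge2$ \cite{EFPS}. When $d=1$ and the impact equals one, it converges to the Brownian net \cite{EFS}. Sun, Swart and Yu \cite{SSY} proved convergence to the net for lattice walks that can cross, assuming $3+\e$ moments. For heavy-tailed radii and fixed impact, Berestycki, Etheridge and V\'eber \cite{BEV13} found the limit without selection.

We give a necessary and sufficient condition for convergence which applies to general event distributions, in all dimensions, with no prescribed relation between impact, selection and scale. It contains the two Fisher-KPP theorems of \cite{EVY}. It also covers regimes in which the limit has infinite branching rate and non-local coalescence.

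\subsection{The model}

Let $B(x,r)$ be the closed ball, $B_r=B(0,r)$, and let $V_r$ be its volume. Put $\chi_r=\ind_{B_r}/V_r$ and $j_r=\chi_r*\chi_r$, and let $\hat\jmath\geq0$ be the Fourier transform of $j_1$. We write $\la f,g\ra=\int fg\,\dd x$. The state space $\cM$ consists of the measurable functions $w:\R^d\to[0,1]$, modulo null sets, with the compact weak-$*$ topology. The value $w(x)$ is the frequency at $x$ of the unfavoured type $0$.

The $n$th process $w^n$ is specified by two finite measures $\Lambda_n'\le\Lambda_n$ on $(0,\infty)\times(0,1]$. Events $(t,x,r,u)$ form a Poisson process with intensity $\dd t\,\dd x\,(uV_r)^{-1}\Lambda_n(\dd r,\dd u)$. The part of this intensity given by $\Lambda'_n$ produces \emph{selective} events, and the other events are \emph{neutral}. An event replaces $w$ by $(1-u)w+u\iota$ inside $B(x,r)$. Here $\iota$ is a Bernoulli variable with mean $\chi_r*w(x)$ if the event is neutral and $(\chi_r*w(x))^2$ if it is selective. By \cite[Theorem 1.2]{EVY}, this defines a Feller process with paths in $D_\cM[0,\infty)$.

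The finiteness of $\Lambda_n$ is the existence condition of \cite{EVY}. Rescaling time multiplies both measures by a constant, and rescaling space dilates the radii. All rescalings are thus absorbed into $(\Lambda_n,\Lambda_n')$.

\subsection{Potential ancestors and neutral lineages}

Let $E$ be the space of finite non-empty subsets of $\R^d$. We give it the disjoint union topology over cardinalities. On a compact subset of $E$, the number of points, their positions and their inverse mutual distances are bounded.

The dual process $\Xi^n$ takes values in $E$. An event marks each point of $B(x,r)$ independently with probability $u$. If some points of $\Xi^n$ are marked, they are replaced by one uniform point $Y$ of the ball. If the event is selective, a second independent uniform point $Y'$ is also added. Let $S^n_t$ be the transition kernel. For $\phi\in L^1(\R^{dk})$ put $F_\phi(w)=\int\phi(\mathbf x)\prod_iw(x_i)\,\dd\mathbf x$. Proposition 1.7 of \cite{EVY} states that
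\begin{equation}\label{duality}
\E_w[F_\phi(w^n_t)]=\int\phi(\mathbf x)\int_E S^n_t(\{x_1,\dots,x_k\},\dd A)\prod_{y\in A}w(y)\,\dd\mathbf x .
\end{equation}
Using the same events, parents and marks for all initial sets gives a coupling in which
\begin{equation}\label{additive}
\Xi^{n,A\cup A'}_t=\Xi_t^{n,A}\cup\Xi_t^{n,A'} .
\end{equation}

If we ignore all second parents, we obtain the coalescing system of \emph{neutral lineages}. Its kernel $T^n_t$ depends only on $\Lambda_n$. One lineage is a compound Poisson process with characteristic exponent
\[
\psi_n(\theta)=\int\big(1-\hat\jmath(r\theta)\big)\Lambda_n(\dd r,\dd u).
\]
Let $\tau$ be the coalescence time of two neutral lineages, started under $\bP_z$ at separation $z\ne0$. Define
\begin{equation}\label{params}
h_n(z)=1-\bE_z[e^{-\tau}],\qquad
\kappa_n=\int_{B_1}h_n(z)\,\dd z,\qquad
\beta_n=\int\la j_r,h_n\ra\,\Lambda'_n(\dd r,\dd u).
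\end{equation}
Thus $\beta_n$ is the rate of those branchings whose two lineages remain distinct for an exponential time of mean one.

\subsection{Convergence of the rescaled SLFVS}

We work throughout under three hypotheses.
\begin{itemize}
\item[(H1)] There is $u^*<1$ such that every $\Lambda_n$ is carried by $\{u\le u^*\}$.
\item[(H2)] There are $a\geq 0$ and measures $\Lambda,\Lambda'$ on $(0,\infty)\times[0,u^*]$ such that $\Lambda_n(g)\to\Lambda(g)$ and $\Lambda'_n(g)\to\Lambda'(g)$ for all bounded continuous $g$ vanishing for small $r$, and
\[
\int(1\wedge r^2)\,\dd\Lambda_n\to\frac{(d+2)a}2+\int(1\wedge r^2)\,\dd\Lambda<\infty .
\]
\item[(H3)] Either $a>0$ or $\Lambda$ has infinite mass.
\end{itemize}
A lineage then converges to the L\'evy process with exponent $\psi(\theta)=\frac a2|\theta|^2+\int(1-\hat\jmath(r\theta))\,\dd\Lambda$. We denote its generator by $\cD$. Conversely, if (H1) holds and a lineage converges to a L\'evy process with unbounded exponent, then (H2) and (H3) hold along a subsequence, because $1-\hat\jmath(\theta)\asymp1\wedge|\theta|^2$.

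We call $\psi$ \emph{polar} if $\int(1+\psi)^{-1}\dd\theta=\infty$. This always holds when $d\ge2$.

\begin{theorem}[Classification]\label{th:main}
The following are equivalent.
\begin{itemize}
\item[(i)] The processes $w^n$ started from the constant $1/2$ converge in distribution in $D_\cM[0,\infty)$.
\item[(ii)] The sequences $\kappa_n$ and $\beta_n$ have finite limits $\kappa$ and $\beta$.
\item[(iii)] There is a Feller process $w^\infty$ on $\cM$ such that $w^n\Rightarrow w^\infty$ in $D_\cM[0,\infty)$ whenever $w^n_0\Rightarrow w^\infty_0$.
\end{itemize}
The semigroup of $w^\infty$ depends only on $(a,\Lambda,\Lambda',\kappa,\beta)$. For given $(a,\Lambda,\Lambda')$, different pairs $(\kappa,\beta)$ give different semigroups. If $\psi$ is polar, or if $\int_{r\le1}uV_r\,\dd\Lambda=\infty$, then $\kappa_n$ always converges, to a limit determined by $(a,\Lambda)$.
\end{theorem}

\begin{theorem}[Dual]\label{th:dual}
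If $\kappa_n$ and $\beta_n$ have finite limits, then $S^n_t(A,\cdot)$ converges in total variation for every $t>0$ and $A\in E$.
\end{theorem}

The criterion identifies the critical strength of selection.

\begin{corollary}\label{cor:critical}
The sequence $s_n^*=\big(\int\la j_r,h_n\ra\,\dd\Lambda_n\big)^{-1}$ tends to $0$. If $\kappa_n$ converges and $\Lambda'_n=s_n\Lambda_n$ with $s_n\to0$, then the conditions of Theorem~\ref{th:main} hold if and only if $s_n/s_n^*$ has a finite limit. That limit is $\beta$.
\end{corollary}

For example, let $\Lambda_n=\ind_{\{r\ge1/n\}}r^{-1-\alpha}\dd r\otimes\delta_u$ with $\alpha\in(0,2)$ and $u\in(0,1)$ fixed. Then $\kappa_n$ converges in every dimension, and each $\beta\in[0,\infty)$ gives a different limit. The case $\beta=0$, $\alpha\in(1,2)$ is the process of \cite{BEV13}.

When impacts vanish we can be more explicit. For non-polar $\psi$, let $U$ be the continuous function on $\R$ with Fourier transform $(1+2\psi)^{-1}$. We say that $w$ \emph{solves} $\mathrm{FKPP}(\sigma,\gamma)$ if, for every $f\in C_c^\infty(\R^d)$,
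\[
\la w_t,f\ra-\la w_0,f\ra-\int_0^t\big\{\la w_s,\cD f\ra-\sigma\la w_s(1-w_s),f\ra\big\}\dd s
\]
is a continuous martingale with quadratic variation $\gamma\int_0^t\la w_s(1-w_s),f^2\ra\,\dd s$. For $\gamma=0$ this is the deterministic equation $\partial_tw=\cD w-\sigma w(1-w)$.

\begin{theorem}[Vanishing impacts]\label{th:small}
Suppose that $\Lambda$ is carried by $\{u=0\}$, that $\Lambda'=0$, and that the conditions of Theorem~\ref{th:main} hold.
\begin{itemize}
\item[(i)] If $\psi$ is polar, and in particular if $d\ge2$, then $w^\infty$ solves $\mathrm{FKPP}(\beta,0)$.
\item[(ii)] Otherwise $h_n\to1-(1-\vartheta)U/U(0)$ on $\R\setminus\{0\}$ for some $\vartheta\in[0,1]$. If $\vartheta>0$, then $w^\infty$ solves
\[
\mathrm{FKPP}\Big(\frac\beta\vartheta,\frac{1-\vartheta}{\vartheta U(0)}\Big).
\]
If $\vartheta=0$, then for each $t>0$, almost surely, $w_t^\infty\in\{0,1\}$ almost everywhere.
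\end{itemize}
\end{theorem}

Part (i) proves the conjecture of \cite{EVY} for limits in $D_\cM[0,\infty)$, whenever a lineage converges to a L\'evy process with unbounded exponent. For the two radius distributions of that paper, this includes every large-scale limit in which lineages move. The coefficient $\beta$ need not be the limit of the branching rates, as the next result shows.

\begin{corollary}[Fixed radius]\label{cor:fixed}
Let $\Lambda_n=\ell_n\delta_{(r_n,u_n)}$ and $\Lambda'_n=s_n\Lambda_n$, where $r_n\to0$, $u_n\to0$ and $\ell_n=(d+2)/(2r_n^2)$, so that $\cD=\frac12\Delta$. Then
\[
\beta_n=(1+o(1))\,s_n\ell_n\times
\begin{cases}
(1+3u_n/(2r_n))^{-1},&d=1,\\
(1+u_n\log(1/r_n))^{-1},&d=2,\\
1,&d\ge3.
\end{cases}
\]
When $d=1$, $\kappa_n$ converges if and only if $(1+3u_n/(2r_n))^{-1}$ does, and the latter limit is $\vartheta$.
\end{corollary}

Stable radii with vanishing impacts are discussed in Remark~\ref{rk:stable}. Outside the Fisher-KPP regimes we characterise the limit through its dual, and not through an equation. We do not prove convergence of the dual as a set of paths, which is the mode of convergence in \cite{EFPS,EFS,SSY}.

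\begin{remark}
Neither (H1) nor (H3) can be deleted from Theorem~\ref{th:main}.

For (H1), take $\Lambda'_n=n^2\delta_{(n^{-3},1)}$ and $\Lambda_n=\Lambda_n'+n^2\delta_{(1/n,1)}$. The two lineages created at a branching meet an event of radius $1/n$ after a mean time $O(n^{-2})$. Until then their mean distance is $O(n^{-3})$, so this event fails to merge them with probability $O(n^{-2})$. Hence $\beta_n$ is bounded and (ii) holds along a subsequence. However, the dual of one point has two points at time $n^{-2}$ with probability bounded below. By \eqref{duality}, the mean of $w^n$ drops from $1/2$ by a fixed amount in this time, and (i) fails along every subsequence.

For (H3), take $\Lambda_n=\Lambda'_n=\delta_{(1/n,1/2)}$. Then (ii) holds by scaling. From the constant $1/2$, the mean at time $t>0$ is less than $1/2$ and independent of $n$. Alternating stripes of zeros and ones of width $n^{-1/2}$ also converge to $1/2$ in $\cM$, but from them the limit is constant in time. So (iii) fails.
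\end{remark}

\subsection{Structure of the paper}

Section~\ref{s:heur} explains the method. Section~\ref{s:est} collects estimates for neutral lineages, and Section~\ref{s:neutral} classifies their limits. Theorems~\ref{th:main} and \ref{th:dual} are proved in Section~\ref{s:conv}, and the results for vanishing impacts in Section~\ref{s:small}. Appendix~\ref{s:app} contains the proof of a continuity estimate at small separations.

\section{Heuristics for the convergence criterion}\label{s:heur}

Put
\[
\nu_n(\dd z)=\int j_r(z)\,\dd\Lambda'_n\,\dd z,\qquad b_n(t)=\int\bP_z(\tau>t)\,\nu_n(\dd z).
\]
Then $b_n(t)$ is the rate of branchings that survive for a time $t$. We write $\bar b_n(t)=\int_0^tb_n(s)\dd s$ and $\hat b_n(q)=\int_0^\infty e^{-qt}b_n(t)\dd t$, so that $\beta_n=\hat b_n(1)$.

The total branching rate $b_n(0)$ may diverge. We shall see that $b_n$ is nevertheless uniformly integrable near $0$ when $\beta_n$ is bounded. Moreover, two close lineages which survive forget their initial separation. All selective events of small radius therefore act alike, and one number describes their combined effect.

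The principle that the effective rate is the branching rate times a probability of escape is that of \cite{DZ,CDP,EFPS}. In those works only finitely many branchings remain visible in the limit. Here infinitely many may remain, and so we expand $S^n$ in powers of the branching operator around $T^n$. This is the Miyadera-Voigt series of semigroup theory \cite[Section III.3]{EN}; expansions in the branching rate are also used in physics \cite{BW}. The series converges if the number of particles is capped. A renewal inequality for the mean number of particles, which involves only $b_n$, then removes the cap. It plays a role similar to the bound on relevant branching points in \cite{SSY}.

\section{Estimates for the neutral lineages}\label{s:est}

We write $\|\cdot\|$ for the total variation norm and $|\pi|$ for the mass of a measure $\pi$. Kernels $Q_n$ are said to \emph{converge} to $Q$ if $\|Q_n(A,\cdot)-Q(A,\cdot)\|\to0$ for every $A$. By dominated convergence, products of uniformly bounded convergent kernels converge. Radii at which we cut $\Lambda_n$ are always chosen outside the countable set of atoms of the radius marginal of $\Lambda$.

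The generators of $T^n$ and $S^n$ are $\cG_n$ and $\cG_n+\cB_n$, where $\cG_n=\int\cG_{r,u}\dd\Lambda_n$, $\cB_n=\int\cB_{r,u}\dd\Lambda'_n$ and
\begin{align*}
\cG_{r,u}f(A)&=\int\dd x\sum_D\omega(D,x)\,\bE\big[f((A\setminus D)\cup\{Y\})-f(A)\big],\\
\cB_{r,u}f(A)&=\int\dd x\sum_D\omega(D,x)\,\bE\big[f((A\setminus D)\cup\{Y,Y'\})-f((A\setminus D)\cup\{Y\})\big].
\end{align*}
The sums are over non-empty $D\subset A\cap B(x,r)$, and $\omega(D,x)=V_r^{-1}u^{|D|-1}(1-u)^{|A\cap B(x,r)|-|D|}$. Note that $\int\dd x\sum_D\omega(D,x)\le|A|$. For fixed $A$ these signed measures are bounded and norm-continuous in $(r,u)\in(0,\infty)\times[0,1]$. By (H2), \emph{the parts of $\cG_n$, $\cB_n$ and $\nu_n$ coming from radii $r>\delta$ converge}, for each $\delta>0$.

Let $Z=X-X'$ be the separation of two neutral lineages, killed at $\tau$. Let $P^n_t$ be its kernel on $\R^d\setminus\{0\}$ and $G^n_q=\int_0^\infty e^{-qt}P_t^n\dd t$. We write $G^n=G^n_1$, so that $h_n=G^n1$. The generator is $L_n=\int L_{r,u}\dd\Lambda_n$, where
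\begin{equation}\label{L}
L_{r,u}f(z)=\frac1{V_r}\int_{B(z,r)}\Big\{2\big(1-u\ind_{B_r}(x)\big)\big(\chi_r*f(x)-f(z)\big)-u\ind_{B_r}(x)f(z)\Big\}\dd x .
\end{equation}
The jump density $J_{r,u}(z,y)$ of $L_{r,u}$ is symmetric, and
\begin{equation}\label{J}
2(1-u^*)j_r(y-z)\le J_{r,u}(z,y)\le2j_r(y-z).
\end{equation}
If killing is viewed as a jump to $0$, the jumps of $L_{r,u}$ have total rate at most $2$, length at most $2r$, and mean zero.

Let $p^n_t$ and $\cD_n$ be the transition law and generator of one lineage. Let $I^n_t$ be the kernel on $E$ under which points move as independent lineages. We use the function of Pruitt \cite{Pr}, in the form
\[
\Psi_n(\rho)=\int\Big(1\wedge\frac{r^2}{\rho^2}\Big)\dd\Lambda_n\ \longrightarrow\ \Psi(\rho)=\frac{(d+2)a}{2\rho^2}+\int\Big(1\wedge\frac{r^2}{\rho^2}\Big)\dd\Lambda .
\]
We have $\Psi(\rho)/4\le\Psi(2\rho)\le\Psi(\rho)$ and $\psi(\theta)\asymp\Psi(1/|\theta|)$. By (H3), $\Psi(0+)=\infty$.

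\subsection{Decoupling and compactness}

A lineage is \emph{$\e$-quiet} on $[0,t]$ if during this interval it stays within distance $\e$ of its starting point and is not marked by an event of radius greater than $\e$.

\begin{lemma}\label{l:quiet}
(i) For any stopping time $\vs$, a lineage fails to be $\e$-quiet on $[0,\vs]$ with probability at most $C\Psi_n(\e)\bE[\vs]$.

(ii) Suppose that the initial set is divided into clusters at mutual distances greater than $4\e$. The neutral system can be coupled with independent neutral systems started from the clusters, so that they agree as long as all lineages in both are $\e$-quiet.
\end{lemma}
\begin{proof}
Marks by events of radius greater than $\e$ occur at rate at most $\Psi_n(\e)$. Take a smooth $\phi\geq 0$ with $\phi(0)=0$ and $\phi=1$ off $B_1$. Then $|\cD_n\phi(\cdot/\e)|\le C\Psi_n(\e)$, and Dynkin's formula gives (i). For (ii), give each cluster the original events of radius at most $\e$ centred within $2\e$ of it, and its own independent copy of all other events. The retained sets of events are disjoint.
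\end{proof}

A law is \emph{isotropic unimodal} if it is the sum of an atom at $0$ and a radially non-increasing density. If such laws converge weakly to a law with no atom at $0$, they converge in norm, by the lemmas of Helly and Scheff\'e. The class is closed under convolutions and mixtures, so it contains $p^n_t$. The weak limit $p_t$ has no atom for $t>0$, because $\psi(\theta)\to\infty$ as $|\theta|\to\infty$. Hence $I^n_t(A,\cdot)$ converges in norm, locally uniformly in $(t,A)\in(0,\infty)\times E$, to an absolutely continuous and norm-continuous kernel $I_t$.

\begin{lemma}\label{l:compact}
Every subsequence has a further subsequence along which $T^n_t(A,\cdot)$ and $P^n_t(z,\cdot)$ converge in norm, locally uniformly in $t>0$, $A\in E$ and $z\neq0$. The limits are absolutely continuous, and norm-continuous in these variables.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:quiet}, for $A$ in a compact set,
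\begin{equation}\label{indep}
\|T^n_\eta(A,\cdot)-I^n_\eta(A,\cdot)\|\le C\eta .
\end{equation}
Applying this to the first $\eta$ units of time gives, for $t>\eta$ and $s\ge0$,
\[
\|T^n_{t+s}(A,\cdot)-T^n_t(A',\cdot)\|\le C(\eta+s)+\|I^n_{\eta+s}(A,\cdot)-I^n_\eta(A',\cdot)\| .
\]
This proves asymptotic equicontinuity.

For small $\eta$ and large $n$, $P^n_\eta(z,\cdot)$ is close in norm to a measure with a fixed bounded density. The symmetric sub-Markov kernels $P^n_s$ preserve bounds on densities. Hence
\[
\lim_{\rho\to0}\limsup_n\sup_{s\ge t/2}P^n_s(z,B_\rho)=0.
\]
The positions of single lineages are tight. So for large $n$ the measures $T^n_s(A,\cdot)$, $s\in[t/2,t]$, put all but an arbitrarily small mass on one compact set $\mathcal K\subset E$. Now apply \eqref{indep} to the last $\eta$ units of time. For large $n$, $T^n_t(A,\cdot)$ is close to the closed convex hull of $\{I_\eta(A',\cdot):A'\in\mathcal K\}$, which is a norm-compact set of absolutely continuous measures. The Arzel\`a-Ascoli argument concludes. The same proof applies to an ordered pair killed at $\tau$, and hence to $P^n$.
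\end{proof}

We call such limits $(T,P)$ \emph{limit points}, and write $G_q$ and $h$ for the associated objects. Along the subsequence, local uniformity gives the following implication for finite measures $\pi_n$ on $(0,\infty)\times E$, and its analogue for $P^n$:
\begin{equation}\label{upgrade}
\pi_n\text{ converges weakly}\quad\Longrightarrow\quad\int T^n_t(A,\cdot)\,\pi_n(\dd t,\dd A)\text{ converges in norm.}
\end{equation}

\subsection{Two lineages at small separation}

\begin{lemma}\label{l:near}
Let $\epsilon_n(\rho)=\sup_{z\ne0}G^n(z,B_\rho)/h_n(z)$. Then $\lim_{\rho\to0}\limsup_n\epsilon_n(\rho)=0$. If $\beta_n$ is bounded, then
\begin{equation}\label{UI}
\lim_{\eta\to0}\limsup_n\bar b_n(\eta)=0,\qquad\lim_{q\to\infty}\limsup_n\hat b_n(q)=0 .
\end{equation}
\end{lemma}
\begin{proof}
Choose a smooth $\phi:\R^d\to[0,1]$ equal to $|z|^2$ on $B_{1/2}$, at least $1/4$ off $B_{1/2}$, and equal to $1$ off $B_1$. Since the jumps are centred, $|L_{r,u}\phi|\le C(1\wedge r^2)$. Let $|z|\le1/4$. If $r\le1/8$, then $L_{r,u}\phi(z)$ is the second moment of the jumps, which is at least $cr^2$ by \eqref{J}. If $r>1/8$, then $L_{r,u}\phi(z)\ge2(1-u^*)j_r*\phi(z)-2\phi(z)\ge c-2|z|^2$. By scaling, there are $c_0\in(0,1)$ and $c_1>0$ such that $\phi_\rho=\phi(\cdot/\rho)$ satisfies
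\begin{equation}\label{sub}
L_n\phi_\rho\ge c_1\Psi_n(\rho)\ \text{ on }B_{c_0\rho},\qquad|L_n\phi_\rho|\le C\Psi_n(\rho)\ \text{ everywhere}.
\end{equation}
For $\rho'\ge2\rho$ we also have $|L_n\phi_\rho|\le2\Psi_n(\rho'/4)$ off $B_{\rho'}$, since only radii $r\ge\rho'/4$ contribute there. Insert these bounds in $0\le\phi_\rho=G^n(1-L_n)\phi_\rho$ and divide by $h_n$. This yields
\[
\epsilon_n(c_0\rho)\le\frac C{C+c_1}\,\epsilon_n(\rho')+\frac{1+2\Psi_n(\rho'/4)}{(C+c_1)\Psi_n(\rho)} .
\]
Let $n\to\infty$, then $\rho\to0$, then $\rho'\to0$. Since $\Psi(0+)=\infty$, the first claim follows.

By Lemma~\ref{l:quiet}(i), $\ind_{B_\rho^c}\le C_\rho h_n$. Also $P^n_th_n\le e^th_n$. Splitting according to whether $Z_t\in B_\rho$ gives $\bar b_n(\eta)\le e\beta_n(\epsilon_n(\rho)+C_\rho\eta)$ for $\eta\le1$. Finally $\hat b_n(q)\le\bar b_n(\eta)+e^{-(q-1)\eta}\beta_n$ for $q\ge1$.
\end{proof}

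The next estimate, proved in Appendix~\ref{s:app}, says that a surviving pair forgets a small initial separation.

\begin{proposition}\label{p:ratio}
With the supremum taken over $0<|z|,|z'|\le\rho$ and radial measurable $f:\R^d\to[0,1]$,
\[
\lim_{\rho\to0}\limsup_{n}\ \sup\left|\frac{G^nf(z)}{h_n(z)}-\frac{G^nf(z')}{h_n(z')}\right|=0 .
\]
\end{proposition}

\section{Convergence of the neutral lineages}\label{s:neutral}

\begin{proposition}\label{p:neutral}
If $\kappa_n$ converges, the limit point $(T,P)$ is unique. The same holds if $\psi$ is polar or if $\int_{r\le1}uV_r\,\dd\Lambda=\infty$.
\end{proposition}

\subsection{Two lineages}

We first recover the pair from its separation. For $\zeta\in\R^d$ set
\[
P^{n,\zeta}_tf(z)=\bE_z\big[e^{i\zeta\cdot(X_t+X_t'-X_0-X_0')}f(Z_t);\tau>t\big].
\]
By reflection symmetry, a given jump of $Z$ is equally likely to come from either lineage. So $P^{n,\zeta}$ has generator $L_n+W_n^\zeta$, where
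\[
W^\zeta_n(z,\dd y)=\big(\cos(\zeta\cdot(y-z))-1\big)\int J_{r,u}(z,y)\,\dd\Lambda_n\,\dd y .
\]

\begin{lemma}\label{l:centre}
If $P^n\to P$ as in Lemma~\ref{l:compact}, then $P^{n,\zeta}_t$ and $W^\zeta_nP_t^{n,\zeta}$ converge for $t>0$, to limits determined by $(P,a,\Lambda)$. In particular $P$ determines $T$ on two-point sets.
\end{lemma}
\begin{proof}
The kernels $W_n^\zeta$ are uniformly bounded. For $r<|z|/4$ we have $J_{r,u}(z,y)=2j_r(y-z)$. Hence (H2) shows that $W^\zeta_n(z,\cdot)$ converges weakly on $\R^d\setminus\{0\}$. By \eqref{upgrade}, $W_n^\zeta P^n_s$ converges for $s>0$. We may thus pass to the limit term by term in the series for the bounded perturbation $L_n+W^\zeta_n$. This determines the law of the pair on $\{\tau>t\}$. Its law on $\{\tau\le t\}$ follows by subtraction from the law of one lineage.
\end{proof}

Let $\phi\in C_c^\infty(\R^d\setminus\{0\})$. For small $r$ we have $L_{r,u}\phi=2(j_r*\phi-\phi)$. By (H2), $L_n\phi$ therefore converges in $L^1$ to a function $L\phi$ determined by $(a,\Lambda)$. By symmetry, every limit point satisfies
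\begin{equation}\label{weak}
\la G_qf,(q-L)\phi\ra=\la f,\phi\ra\qquad\text{for bounded }f.
\end{equation}
Let $\mathcal H_q$ be the space of $v\in C_0(\R^d)$ such that $\la v,(q-L)\phi\ra=0$ for all these $\phi$.

\begin{lemma}\label{l:rank}
Suppose that $\psi$ is not polar. Then $\mathcal H_q$ is either trivial or spanned by a function $e_q\ge0$ with $e_q(0)=1$. For two limit points, either $P=\tilde P$, or for every $q>0$ there is $\lambda_q\ne0$ such that
\[
(G_q-\tilde G_q)f=\lambda_q\la e_q,f\ra e_q\qquad\text{for bounded }f.
\]
If $\int_{r\le1}uV_r\,\dd\Lambda=\infty$, the first alternative holds.
\end{lemma}
\begin{proof}
Suppose that $v\in\mathcal H_q$, $v(0)\le0$ and $\sup v>0$. Mollify $v$ at scale $\e$ and let $z_\e$ maximise the result. Along a subsequence, $z_\e$ converges to a maximiser $z_0\ne0$ of $v$. Take for $\phi$ the mollifier centred at $z_\e$, and split $L$ at a radius $\delta<|z_0|/8$. The part with small radii, including the Brownian part, acts on $\phi$ as a L\'evy generator. It contributes a non-positive amount to $\la v,L\phi\ra$. The contribution of the other part tends to $\int_{r>\delta}L_{r,u}v(z_0)\dd\Lambda\le0$. Thus $qv(z_0)\le0$, a contradiction. So $v(0)\le0$ implies $v\le0$, which gives the first claim.

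Let $\Gamma_n=\int uV_rj_r\,\dd\Lambda_n$ be the killing rate of $Z$. For bounded $f\in L^2$ and $v_n=G^n_qf$, symmetry and \eqref{J} give
\[
q\|v_n\|_2^2+\frac{1-u^*}{\pi}\int\psi_n|\hat v_n|^2\dd\theta+\int\Gamma_nv_n^2\,\dd z\le\la f,v_n\ra\le\|f\|_2^2/q .
\]
By lower semicontinuity, $v=G_qf$ satisfies $\int(1+\psi)|\hat v|^2<\infty$. As $\psi$ is not polar, $\hat v$ is integrable and $v\in C_0(\R)$. By \eqref{weak}, the symmetric operator $G_q-\tilde G_q$ has range in $\mathcal H_q$. It is therefore zero or of the stated form, first on $L^2$ and then on bounded functions by monotone convergence. If it vanishes for one $q$, it vanishes for all $q$ by the resolvent equation, and $P=\tilde P$ by continuity.

If $\int_{r\le1}uV_r\,\dd\Lambda=\infty$, then $\lim_n\Gamma_n$ is not integrable near $0$. The display and Fatou's lemma force $G_qf(0)=\tilde G_qf(0)=0$, so the difference vanishes.
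\end{proof}

\subsection{Proof of Proposition~\ref{p:neutral}}

Let $(T,P)$ and $(\tilde T,\tilde P)$ be limit points. Put $i_0=1$ if $\psi$ is polar and $i_0=2$ otherwise. Then $T=\tilde T$ on sets of at most $i_0$ points. In the non-polar case this follows from Lemmas~\ref{l:centre} and \ref{l:rank}, because the second alternative of Lemma~\ref{l:rank} implies $\int_{B_1}(h-\tilde h)\ne0$.

We work on sets of at most $k$ points, along the subsequence that defines $T$. Let $F_\e$ be the set of configurations having at least $i_0$ different pairs at distance at most $5\e$.

\medskip\noindent\textbf{1) The limits agree until $F_\e$ is visited.}
We claim that
\begin{equation}\label{agree}
\big\|(T_t(A,\cdot)-\tilde T_t(A,\cdot))^+\big\|\le\limsup_n\bP_A(\text{the $n$th system visits $F_\e$ by time }t).
\end{equation}
Fix $\delta<\e/6$ and delete the events with $r>\delta$. This perturbs $\cG_n$ by a bounded convergent kernel. The resulting semigroups $T^{n,\delta}$ therefore converge along the two subsequences, to limits $T^\delta$ and $\tilde T^\delta$ which agree on sets of at most $i_0$ points.

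Jumps now have length at most $\e/3$. To move by more than $\e$, a lineage must make two successive displacements exceeding $\e/3$. By Lemma~\ref{l:quiet}(i) and the strong Markov property, it is $\e$-quiet on $[0,\eta]$ with probability $1-O(\eta^2)$. A set $A\notin F_\e$ splits into clusters of at most $i_0$ points at mutual distances greater than $5\e$. Lemma~\ref{l:quiet}(ii) then gives
\[
\|T^\delta_\eta(A,\cdot)-\tilde T^\delta_\eta(A,\cdot)\|\le C\eta^2,\qquad A\notin F_\e .
\]
Let $Q^{n,\delta}$ be $T^{n,\delta}$ killed on visiting $F_\e$. Then $Q_t^{n,\delta}\le(\ind_{F_\e^c}T^{n,\delta}_{t/m})^m$. The limit of the right side is within $Ct^2/m$ of $(\ind_{F_\e^c}\tilde T^{\delta}_{t/m})^m\le\tilde T^\delta_t$. Since $m$ is arbitrary,
\[
\|(Q^{n,\delta}_t(A,\cdot)-\tilde T^\delta_t(A,\cdot))^+\|\to0\qquad\text{for all }A.
\]
Asymptotic domination of this kind is preserved by products of bounded non-negative kernels.

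Now restore the deleted events. Let $R_n=\lambda\,\mathrm{Id}+\int_{r>\delta}\cG_{r,u}\dd\Lambda_n$, with the constant $\lambda$ so large that $R_n\ge0$. Then
\[
T^n_t=e^{-\lambda t}\sum_{m\ge0}\int_{t_0+\dots+t_m=t}T^{n,\delta}_{t_0}R_nT^{n,\delta}_{t_1}\cdots R_nT^{n,\delta}_{t_m}.
\]
The semigroup $T^n$ killed on visiting $F_\e$ has the same expansion with $Q^{n,\delta}$ in place of $T^{n,\delta}$. It is thus asymptotically dominated by $\tilde T_t$, and \eqref{agree} follows.

\medskip\noindent\textbf{2) Visits to $F_\e$ are unlikely.}
At a visit, some $l\le2i_0$ lineages are distinct and their vector of positions is within $C\e$ of a subspace $\Sigma\subset\R^{dl}$. For $i_0=1$ this is $\{x_1=x_2\}$. For $i_0=2$ it is $\{x_1=x_2=x_3\}$ or $\{x_1=x_2,\,x_3=x_4\}$.

Until the first coalescence, the vector is a killed version of a conservative jump process in which $x_i$ jumps to $y$ with density
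\[
\int V_r^{-2}\int\ind_{\{x_i,y\in B(x,r)\}}(1-u)^{\#\{i'\ne i:\,x_{i'}\in B(x,r)\}}\,\dd x\,\dd\Lambda_n .
\]
This process is symmetric for Lebesgue measure. Its Dirichlet form $\mathcal E_n$ is at most that of independent lineages.

We use Lemma~\ref{l:quiet} and the convergence of $p^n_\eta$. Up to an arbitrarily small probability, we may assume that no visit occurs before a small time $\eta$, that the vector has a fixed density $g\in L^2$ at time $\eta$, and that it stays in a fixed ball until time $t$. For a symmetric process, the expectation of $e^{-(\text{hitting time of }O)}$ minimises $\mathcal E_n(\phi)+\|\phi\|_2^2$ among functions $\phi\ge1$ on the bounded open set $O$ \cite[Sections 2.1 and 4.2]{FOT}. The probability of hitting $O$ by time $t$ from $g$ is therefore at most $e^t\|g\|_2(\mathcal E_n(\phi)+\|\phi\|_2^2)^{1/2}$.

It remains to find $\phi\in H^1$, at least $1$ near a given compact part of $\Sigma$, for which
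\[
\int\Big(1+\sum_i\psi(\theta_i)\Big)|\hat\phi|^2\dd\theta
\]
is arbitrarily small. If $\Sigma$ has codimension at least two, it has zero $H^1$-capacity, and $\psi(\theta)\le C(1+|\theta|^2)$ suffices. The remaining case is $d=i_0=1$. Let $\hat f$ be proportional to $\ind_{[-R,R]}/(1+\psi)$, normalised by $f(0)=2$. By polarity, $\int(1+\psi)|\hat f|^2\to0$ as $R\to\infty$. Take $\phi=\phi_0(x_1)f(x_1-x_2)$ with a fixed smooth cut-off $\phi_0$, and use $\psi(\theta+\theta')\le2\psi(\theta)+2\psi(\theta')$.

The right side of \eqref{agree} thus tends to $0$ with $\e$, and $T=\tilde T$. In the polar case the same argument for an ordered pair gives $P=\tilde P$. \qed

\section{Convergence of the rescaled SLFVS and its dual}\label{s:conv}

We begin with the renewal inequality. It holds for any pair of finite measures $\Lambda_n'\le\Lambda_n$, and we omit $n$. Put
\[
N(t)=\bE|\Xi^{\{0\}}_t|,\qquad\Delta_t(z)=\bE\big|\Xi_t^{\{0,z\}}\setminus\Xi_t^{\{0\}}\big| .
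\]

\begin{lemma}\label{l:renewal}
We have $\|\cB S_t(A,\cdot)\|\le2|A|N'(t)$ and
\begin{equation}\label{renewal}
\Delta_t(z)\le\bP_z(\tau>t)+\int_0^t\bP_z(\tau>t-s)N'(s)\,\dd s,\qquad N'\le b+b*N' .
\end{equation}
Consequently $N(t)-1\le\bar b(t)/(1-\bar b(t))$ and $\int_0^\infty e^{-qt}N'(t)\dd t\le\hat b(q)/(1-\hat b(q))$, whenever the denominators are positive.
\end{lemma}
\begin{proof}
Let $m_t(A)=\bE|\Xi^A_t|$, which is finite by comparison with a Yule process. The backward equation and translation invariance give $N'(t)=\cB m_t(\{0\})=\nu(\Delta_t)$. By \eqref{additive}, for any finite set $A'$,
\[
\Xi_t^{A'\cup\{y,y'\}}\setminus\Xi_t^{A'\cup\{y\}}\subset\Xi_t^{\{y,y'\}}\setminus\Xi_t^{\{y\}} .
\]
Both the mean size of the left side and the probability that it is non-empty are thus at most $\Delta_t(y'-y)$. In the definition of $\cB_{r,u}$, the difference $Y'-Y$ has density $j_r$. Hence $\|\cB S_t(A,\cdot)\|\le2|A|N'(t)$ and $\cB m_t(A)\le|A|N'(t)$.

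Evaluate $m_t=T_tm_0+\int_0^tT_{t-s}\cB m_s\,\dd s$ at $\{0,z\}$ and at $\{0\}$, and subtract. The function $\cB m_s-N'(s)$ vanishes on singletons and is at most $N'(s)$ on pairs. This gives the first inequality in \eqref{renewal}, and integration against $\nu$ gives the second. Iterating it yields $N'\le\sum_{m\ge1}b^{*m}$, which implies the last claims.
\end{proof}

\subsection{Proof of Theorem~\ref{th:dual}}

By Proposition~\ref{p:neutral}, $T^n$ and $P^n$ converge. Since $b_n$ is non-increasing, $b_n(t)\le\beta_n/(1-e^{-t})$.

\medskip\noindent\textbf{1) The separation after a branching.}
Let $\bar G^n_q(z,\cdot)$ be the average of $G^n_q(z,\cdot)$ over the orthogonal group. Proposition~\ref{p:ratio} and the convergence of $G^n$ show that $\bar G_1(z,\cdot)/h(z)$ converges in norm, as $z\to0$, to a probability measure $\mathbf g$. They also show that
\[
\lim_{\rho\to0}\limsup_n\sup_{0<|z|\le\rho}\|\bar G_1^n(z,\cdot)/h_n(z)-\mathbf g\|=0 .
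\]
Let $\nu_n^\delta$ be the part of $\nu_n$ coming from $r\le\delta$. It is isotropic and carried by $B_{2\delta}$. So $\nu_n^\delta G^n$ is close to $\nu_n^\delta(h_n)\mathbf g$ for small $\delta$ and large $n$. The measures $\nu_n-\nu^\delta_n$ converge in norm, and $\nu_n(h_n)\to\beta$. Therefore, in norm,
\begin{equation}\label{entrance}
\nu_nG^n\to\nu_\infty G_1+\big(\beta-\nu_\infty(h)\big)\mathbf g,\qquad\text{where }\nu_\infty=\int j_r\,\dd\Lambda' .
\end{equation}
In particular $\nu_n^\delta G^n$ converges for each $\delta$.

For $0\le s_1<s_2$ we have
\[
\int_{s_1}^{s_2}e^{-s}\nu_n^\delta P^n_s\,\dd s=\nu_n^\delta G^n\big(e^{-s_1}P^n_{s_1}-e^{-s_2}P^n_{s_2}\big),
\]
which converges in norm. So the measures $e^{-s}\nu_n^\delta P^n_s(\dd z)\dd s$ converge weakly on $[0,t/2]\times(\R^d\setminus\{0\})$. Integrating $P^n_{t-s}(z,\cdot)$ against them gives $(1-e^{-t/2})\nu_n^\delta P^n_t$. By \eqref{upgrade}, $\nu_n^\delta P^n_t$ converges in norm for every $t>0$.

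\medskip\noindent\textbf{2) The pair after a branching.}
Fix $\e>0$. Given $r$, choose $x$ uniformly in $B_r$ and start two neutral lineages at independent uniform points of $B(x,r)$. Define
\[
\mathbf n^n_t=\int_{r\le\e}\bP\big((X_t,X'_t)\in\cdot\,,\ \tau>t\big)\,\dd\Lambda'_n .
\]
We show that $\mathbf n^n_t$ converges in norm. It is tight off the diagonal: its separation marginal converges by Step 1, and $\mathbf n^n_t(|X|>R+2\e)\le C\Psi_n(R)\bar b_n(t)$ by Lemma~\ref{l:quiet}(i).

Test it against $e^{i\zeta\cdot(X+X')}f(X-X')$ with $|f|\le1$. The contribution of radii in $(\delta,\e]$ converges by Lemma~\ref{l:centre}. The contribution of radii $r\le\delta$ is within $4\delta|\zeta|b_n(t)$ of
\[
\nu_n^\delta P_t^{n,\zeta}f=\nu_n^\delta P^n_tf+\int_0^t\nu_n^\delta P^n_sW^\zeta_nP^{n,\zeta}_{t-s}f\,\dd s .
\]
This converges by Step 1, Lemma~\ref{l:centre} and \eqref{UI}. As $\delta$ is arbitrary, $\mathbf n^n_t$ converges weakly. The Markov property at time $t/2$ and \eqref{upgrade} give convergence in norm.

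\medskip\noindent\textbf{3) One branching among other lineages.}
We claim that, for $t>0$,
\begin{equation}\label{BT}
\|\cB_nT^n_t(A,\cdot)\|\le2|A|b_n(t),\qquad\text{and }\cB_nT^n_t\text{ converges.}
\end{equation}
The bound holds because adding $Y'$ has no effect once its lineage has merged with that of $Y$.

Take $8\e$ smaller than the distances in $A$. Radii $r>\e$ give a convergent contribution. An event with $r\le\e$ marks at most one point $x\in A$, and its parents lie at distance more than $6\e$ from $A\setminus\{x\}$. Couple the lineages of these two clusters as in Lemma~\ref{l:quiet}(ii). The effect of adding $Y'$, measured at time $\eta$, is the same in both systems if all lineages are $\e$-quiet on $[0,\eta\wedge\tau]$. This fails with probability at most $C\bE[\eta\wedge\tau]$, where $C$ depends on $A$ and $\e$. So the part of $\cB_nT^n_\eta(A,\cdot)$ with $r\le\e$ is within $C\bar b_n(\eta)$ of
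\[
\sum_{x\in A}\iint\mathbf n^n_\eta(\dd y,\dd y')\,T^n_\eta(A\setminus\{x\},\dd A')\big[\delta_{A'\cup\{x+y,x+y'\}}-\delta_{A'\cup\{x+y\}}\big],
\]
with $A'=\emptyset$ if $A$ is a singleton. This measure converges in norm by Step 2. Compose with $T^n_{t-\eta}$ and let $\eta\to0$, using \eqref{UI}. We find that $\cB_nT_t^n(A,\cdot)$ is Cauchy, which proves \eqref{BT}.

\medskip\noindent\textbf{4) A capped dual.}
For $K\ge|A|$, let $S^{n,K}$ be the semigroup of the process that ignores the second parent whenever the current set has $K$ points. Its generator is $\cG_n+\cB_n^K$, with $\cB^K_n(A,\cdot)=\ind_{\{|A|<K\}}\cB_n(A,\cdot)$. Thus
\[
S^{n,K}_t=\sum_{m\ge0}\int_{t_0+\dots+t_m=t}T^n_{t_0}(\cB^K_nT^n_{t_1})\cdots(\cB^K_nT^n_{t_m}).
\]
By \eqref{BT}, the $m$th term has norm at most $e^{qt}(2K\hat b_n(q))^m$. By \eqref{UI}, we can choose $q$ with $2K\hat b_n(q)\le1/2$ for all large $n$. Within each term, the region where one of $t_1,\dots,t_m$ is less than $\eta$ contributes at most $C\bar b_n(\eta)$. Elsewhere the integrand is bounded and converges. Hence $S_t^{n,K}$ converges.

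\medskip\noindent\textbf{5) Removing the cap.}
The capped process is a subset of $\Xi^n$. Duhamel's formula gives
\[
S^n_t-S_t^{n,K}=\int_0^tS^{n,K}_s\,\ind_{\{|\cdot|=K\}}\cB_nS^n_{t-s}\,\dd s,
\]
and so, by Lemma~\ref{l:renewal},
\[
\|S^n_t(A,\cdot)-S^{n,K}_t(A,\cdot)\|\le2K\int_0^tN_n'(t-s)\,\bP(|\Xi_s^{n,A}|\ge K)\,\dd s .
\]
Divide by $K$ and sum. Since $\bE|\Xi^{n,A}_s|\le|A|N_n(s)$,
\[
\sum_{K\ge|A|}\frac1K\|S^n_t(A,\cdot)-S^{n,K}_t(A,\cdot)\|\le2|A|N_n(t)^2 .
\]
The right side is bounded in $n$, by Lemma~\ref{l:renewal} and \eqref{UI}. Average the convergent sequences $S_t^{n,K}(A,\cdot)$, $|A|\le K\le M$, with weights proportional to $1/K$. The average is within $C/\log M$ of $S^n_t(A,\cdot)$, uniformly in $n$. Hence $S^n_t(A,\cdot)$ is Cauchy. \qed

\subsection{Proof of Theorem~\ref{th:main}}

Clearly (iii) implies (i).

\medskip\noindent\textbf{1) (ii) implies (iii).}
By \eqref{duality} and Theorem~\ref{th:dual}, $\E_w[F_\phi(w^n_t)]$ converges uniformly in $w\in\cM$. The constants and the functions $F_\phi$ span a dense subalgebra of $C(\cM)$. So the semigroups of $w^n$ converge strongly to a Markov semigroup on $C(\cM)$.

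By Duhamel's formula, Lemma~\ref{l:renewal} and \eqref{indep},
\[
\|S^n_t(A,\cdot)-I^n_t(A,\cdot)\|\le2|A|(N_n(t)-1)+C_At .
\]
By \eqref{UI}, this vanishes as $n\to\infty$ and then $t\to0$. Also $\|\phi*p_t^{\otimes k}-\phi\|_1\to0$. By \eqref{duality}, the limiting semigroup is strongly continuous. Strong convergence of Feller semigroups to a Feller semigroup, together with convergence of the initial laws, implies convergence in $D_\cM[0,\infty)$ \cite[Theorem 4.2.5]{EK}.

\medskip\noindent\textbf{2) (i) implies that $\beta_n$ is bounded.}
Let $f(A)=2^{-|A|}$. For $q\ge1$ set
\[
v_n=\int_0^\infty e^{-qt}S^n_tf\,\dd t,\qquad\varphi_n(z)=v_n(\{0\})-v_n(\{0,z\}).
\]
By (i) and \eqref{duality}, $v_n(\{0\})$ converges and $\varphi_n$ converges weak-$*$. The limiting process is right-continuous at $0$, so
\begin{equation}\label{rightcont}
\lim_{q\to\infty}\lim_nqv_n(\{0\})=\tfrac12 .
\end{equation}
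Evaluate $(q-\cG_n)v_n=f+\cB_nv_n$ at $\{0\}$ and at $\{0,z\}$. This gives
\begin{equation}\label{resolvent}
\varphi_n=G^n_qg_n,\qquad\tfrac12-qv_n(\{0\})=\nu_nG_q^ng_n,
\end{equation}
where $g_n(z)=\frac14+\cB_nv_n(\{0\})-\cB_nv_n(\{0,z\})$. If $\hat b_n(q)\le1/25$, Lemma~\ref{l:renewal} gives $|\cB_nv_n(A)|\le|A|/24$, and so $1/8\le g_n\le3/8$.

Suppose that $\beta_n\to\infty$ along a subsequence, and fix $q$. Since $b_n$ is non-increasing, $\hat b_n(q)\ge\beta_n/q$. For large $n$ in the subsequence, we can thus multiply $\Lambda'_n$ by a constant less than one, keeping $\Lambda_n$, so that $\hat b_n(q)=1/25$. This makes the dual smaller and $v_n$ larger. By \eqref{resolvent} for the modified process, the original one satisfies $qv_n(\{0\})\le\frac12-\frac1{200}$. This contradicts \eqref{rightcont}.

\medskip\noindent\textbf{3) (i) implies (ii).}
By \eqref{UI}, fix $q$ with $\hat b_n(q)\le1/25$ for large $n$. Take two subsequences along which $P^n$ and $\beta_n$ converge and $g_n$ converges weak-$*$. Call the limits $(P,\beta,g)$ and $(\tilde P,\tilde\beta,\tilde g)$. For integrable $\phi$, symmetry shows that $G^n_q\phi$ converges in $L^1$ along each subsequence. Hence
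\[
G_qg=\lim_n\varphi_n=\tilde G_q\tilde g,
\]
and $g=\tilde g$ by \eqref{weak}. As $g\ge1/8$, the second alternative of Lemma~\ref{l:rank} is impossible. Together with Proposition~\ref{p:neutral} in the polar case, this gives $P=\tilde P$. So $\kappa_n$ converges.

By \eqref{entrance} and the resolvent equation, along the first subsequence,
\[
\nu_nG^n_q\to\nu_\infty G_q+(\beta-\nu_\infty(h))\mathbf g_q\quad\text{in }L^1,\qquad\mathbf g_q=\lim_{z\to0}\bar G_q(z,\cdot)/h(z).
\]
The same holds along the second with $\tilde\beta$. The non-negative measure $\mathbf g_q$ has mass at least $1/q$. The second identity in \eqref{resolvent} gives $(\beta-\tilde\beta)\mathbf g_q(g)=0$, and so $\beta=\tilde\beta$.

\medskip\noindent\textbf{4) The remaining claims.}
Interleave two sequences with the same $(a,\Lambda,\Lambda')$. The equivalence just proved shows that their limits agree if and only if their values of $(\kappa,\beta)$ agree. The statement about $\kappa_n$ follows in the same way from Proposition~\ref{p:neutral}. \qed

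\begin{proof}[Proof of Corollary~\ref{cor:critical}]
Since $\beta_n=s_n/s_n^*$, we need only show that $s_n^*\to0$. Let $0<|z|\le\rho$, and let $\lambda$ be the total rate at which $Z$ jumps or is killed at $z$. Decomposing at the first such event gives
\[
G^n(z,B_\rho)\ge\frac1{1+\lambda},\qquad h_n(z)\le\frac{1+2\int j_r*h_n(z)\,\dd\Lambda_n}{1+\lambda}.
\]
Letting $z\to0$, we obtain $1/\epsilon_n(\rho)\le1+2/s_n^*$. Lemma~\ref{l:near} concludes.
\end{proof}

\section{Identifying the limit when impacts vanish}\label{s:small}

In this section $\Lambda$ is carried by $\{u=0\}$ and $\Lambda'=0$. Thus $\int_{r>\e}u\,\dd\Lambda_n\to0$ and $\Lambda'_n(r>\e)\to0$ for every $\e>0$, and $L=2\cD$. By Theorem~\ref{th:main}, it is enough to identify the limit of one convenient sequence for each value of the parameters.

Let $U_n=\int_0^\infty e^{-t}p^n_{2t}\,\dd t$. From $(1-L_n)h_n=1$ and \eqref{L} we get
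\begin{equation}\label{k}
1-h_n=U_n*k_n,\qquad k_n(z)=\int\frac u{V_r}\int_{B(z,r)\cap B_r}\big(2\chi_r*h_n(x)-h_n(z)\big)\dd x\,\dd\Lambda_n .
\end{equation}
The term of $k_n$ indexed by $(r,u)$ is bounded in absolute value by $2uV_rj_r(z)\sup_{B_{2r}}h_n$. Its integral over $z$ is $uV_r\la j_r,h_n\ra$.

\subsection{Sequences without renormalisation}

The coalescence rate $\Gamma_n$ has Fourier transform $\hat\Gamma_n(\theta)=\int uV_r\hat\jmath(r\theta)\,\dd\Lambda_n$.

\begin{proposition}\label{p:classical}
Let $\sigma,\gamma\in[0,\infty)$, with $\gamma=0$ if $\psi$ is polar. Suppose that
\begin{equation}\label{C}
|\Lambda'_n|\to\sigma,\qquad\int_{r\le1}uV_r\,\dd\Lambda_n\to\gamma,\qquad\lim_{R\to\infty}\limsup_n\int_{|\theta|>R}\frac{\hat\Gamma_n}{1+\psi_n}\,\dd\theta=0 .
\end{equation}
Then $h_n\to1-\gamma U/(1+\gamma U(0))$ and $\beta_n\to\sigma/(1+\gamma U(0))$, where $\gamma U$ is read as $0$ if $\gamma=0$. Moreover $w^\infty$ solves $\mathrm{FKPP}(\sigma,\gamma)$.
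\end{proposition}
\begin{proof}
At $\{x,y\}$, the generators of $T^n$ and $I^n$ differ in norm by at most $6\Gamma_n(x-y)$. Duhamel's formula and Fourier inversion give, for $\eta\le1$,
\[
\sup_{x\ne y}\|T^n_\eta(\{x,y\},\cdot)-I^n_\eta(\{x,y\},\cdot)\|\le C\int\hat\Gamma_n\min\Big(\eta,\frac1{1+\psi_n}\Big)\dd\theta .
\]
The integrals of $\hat\Gamma_n$ over a fixed ball are bounded in $n$. By \eqref{C}, the right side vanishes as $n\to\infty$ and then $\eta\to0$. The same is true with $S^n$ in place of $T^n$, because the branching rate is bounded.

For $t>0$, both $T_t^n(\{x,y\},\cdot)$ and $S^n_t(\{x,y\},\cdot)$ are therefore asymptotically equicontinuous in $(x,y)$, uniformly up to the diagonal. In particular $h_n$ is asymptotically equicontinuous up to $0$. Expanding the square and using \eqref{duality}, we also obtain
\begin{equation}\label{mollify}
\lim_{\e\to0}\limsup_n\sup_{x\in\R^d,\,r\le\e}\E\big[(\chi_r*w^n_t(x)-\chi_\e*w^n_t(x))^2\big]=0 .
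\end{equation}

Let $h$ be a limit point of $h_n$. In \eqref{k}, the contribution of radii $r>\e$ tends uniformly to $0$. That of radii $r\le\e$ is supported in $B_{2\e}$ and bounded in $L^1$, and its integral approaches $\gamma h(0)$ as $n\to\infty$ and $\e\to0$. So $1-h=\gamma h(0)U$, and $\beta_n\to\sigma h(0)$. This proves the first claims, and Theorem~\ref{th:main} applies.

Let $f\in C_c^\infty$ and write $\bar w_r=\chi_r*w^n_t$. The drift of $\la w^n_t,f\ra$ is
\[
\la w^n_t,\cD_nf\ra-\int\la\bar w_r(1-\bar w_r),\chi_r*f\ra\,\dd\Lambda'_n ,
\]
and $\cD_nf\to\cD f$ in $L^1$. The predictable quadratic variation of its martingale part grows at rate
\[
\int uV_r\int\E_\iota\big[(\iota\,\chi_r*f(x)-\chi_r*(fw^n_t)(x))^2\big]\dd x\,\dd\Lambda_n ,
\]
where $\E_\iota$ averages over the offspring type. Radii $r>\e$ contribute at most $C\int_{r>\e}u\,\dd\Lambda_n\to0$. Radii $r\le\e$ contribute
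\[
\int_{r\le\e}uV_r\la\bar w_r(1-\bar w_r),f^2\ra\,\dd\Lambda_n+O(\e),
\]
and cause jumps of size $O(\e^d)$. Hence $\la w^\infty,f\ra$ is continuous.

By \eqref{mollify}, we may replace $\bar w_r$ by $\bar w_\e$ in both rates. They become bounded continuous functions on $\cM$. Letting $n\to\infty$ and then $\e\to0$ in the martingale identities for the process and its square gives $\mathrm{FKPP}(\sigma,\gamma)$.
\end{proof}

\begin{remark}[Stable radii]\label{rk:stable}
Let $\Lambda_n=\ind_{\{r\ge r_n\}}r^{-1-\alpha}\dd r\otimes\delta_{u_n}$, with $\alpha\in(0,2)$ and $r_n,u_n\to0$, and let $|\Lambda'_n|\to\sigma$. Then $1+\psi_n\ge c(|\theta|\wedge r_n^{-1})^\alpha$. For $R\ge1$, the last integral in \eqref{C} is at most
\[
Cu_n+Cu_n\int_{r_n}^1\frac{\dd r}r\int_{|\theta|>rR}\hat\jmath(\theta)|\theta|^{-\alpha}\dd\theta .
\]
So \eqref{C} holds with $\gamma=0$ if $\alpha<d$ and $u_n\log(1/r_n)\to0$, or if $\alpha=d=1$ and $u_n\log^2(1/r_n)\to0$. If $d=1<\alpha$, it holds with $\gamma=\frac2{\alpha-1}\lim u_nr_n^{1-\alpha}$ whenever this limit exists and is finite. Up to a time change by a convergent factor, these cases include the scaling of \cite[Theorem 1.14]{EVY}. The local averaging used there does not affect limits in $\cM$.
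\end{remark}

\subsection{Proof of Theorem~\ref{th:small}}

\noindent\textbf{1) Reference sequences.}
Given $(a,\Lambda)$ and $\sigma,\gamma$ as in Proposition~\ref{p:classical}, we build a sequence satisfying \eqref{C}. Let $\Lambda'_n=\sigma\delta_{(1/n,1/n)}$, and let $\Lambda_n$ be the sum of three measures. The first is $\Lambda'_n$. The second, present only when $d=1$, is $\frac\gamma2n^{3/2}\delta_{(1/n,\,n^{-1/2})}$. The third has radius marginal
\[
\Lambda|_{\{r>\rho_n\}}+\frac{(d+2)a}{2\rho_n^2}\delta_{\rho_n},\qquad\rho_n\to0,
\]
and a constant impact so small that its product with the total mass tends to $0$.

Then (H1)--(H3) and the first two conditions in \eqref{C} hold, after discarding finitely many $n$. Up to a term tending to $0$ in $L^1$, $\hat\Gamma_n$ equals $\gamma\hat\jmath(\cdot/n)$. For fixed $n$ this function is integrable, and the exponent of the third measure tends to $\psi$ as $\rho_n\to0$. By dominated convergence we can choose $\rho_n$ so small that, for all $R$,
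\[
\int_{|\theta|>R}\frac{\hat\jmath(\theta/n)}{1+\psi_n}\,\dd\theta\le\frac1n+\int_{|\theta|>R}\frac{\dd\theta}{1+\psi}.
\]
Since $\gamma>0$ only in the non-polar case, the last condition in \eqref{C} follows.

\medskip\noindent\textbf{2) Comparison.}
In the polar case, the reference sequence with $(\sigma,\gamma)=(\beta,0)$ has the same parameters as the given one. This proves (i).

In the non-polar case, $\mathcal H_1$ is spanned by $U$. Interleave the given sequence with a reference sequence having $\gamma=0$, for which $\tilde h=1$. Lemma~\ref{l:rank} shows that $1-h$ is a multiple of $U$. As $0\le h\le1$, it has the stated form. If $\vartheta>0$, the reference sequence with $\sigma=\beta/\vartheta$ and $\gamma=(1-\vartheta)/(\vartheta U(0))$ has the same $(\kappa,\beta)$, and hence the same limit.

\medskip\noindent\textbf{3) The case $\vartheta=0$.}
Let $0<\eta<t$. Since $b_n$ is non-increasing, \eqref{renewal} gives $\int_{t-\eta}^tN_n'(s)\dd s\le\bar b_n(\eta)N_n(t)$, and then
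\[
\Delta^n_t(z)\le N_n(t)\Big(\frac{h_n(z)}{1-e^{-\eta}}+\bar b_n(\eta)\Big).
\]
By \eqref{duality}, $\E[\chi_\e*w^n_t(x)(1-\chi_\e*w^n_t(x))]\le\la j_\e,\Delta_t^n\ra$. Let $n\to\infty$, then $\e\to0$, then $\eta\to0$. As $h(z)\to0$ at $0$, we obtain $w_t^\infty(1-w^\infty_t)=0$ almost everywhere, almost surely. \qed

\subsection{Proof of Corollary~\ref{cor:fixed}}

We omit $n$ from $r,u,\ell$. We have $U_n=(\delta_0+2\ell U_n^+)/(1+2\ell)$, where $U_n^+=j_r*U_n$ has Fourier transform
\[
\frac{\hat\jmath(r\theta)}{1+2\ell(1-\hat\jmath(r\theta))} .
\]
Recall that $\hat\jmath$ is integrable and that $1-\hat\jmath(\theta)\sim|\theta|^2/(d+2)$ at $0$. Fourier inversion gives $|U_n^+(z)-U_n^+(0)|\le C/(\ell r^d)$ for $|z|\le4r$. It also shows that $U_n^+(0)$ tends to $1/2$ if $d=1$, is equivalent to $(2\pi)^{-1}\log(1/r)$ if $d=2$, and is $O(r^{2-d})$ if $d\ge3$.

Put $\bar h=\la j_r,h_n\ra$ and $H=\sup_{B_{2r}}h_n$. By \eqref{k}, uniformly for $0<|z|\le2r$,
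\[
1-h_n(z)=\Theta_n\bar h+O(uH),\qquad\Theta_n=\frac{2\ell}{1+2\ell}\,u\ell V_rU_n^+(0).
\]
Since $u\to0$, this implies $H\sim\bar h\sim(1+\Theta_n)^{-1}$. In the three cases, $\Theta_n\sim3u/(2r)$, $\Theta_n\sim u\log(1/r)$ and $\Theta_n\to0$. The formula follows from $\beta_n=s_n\ell\bar h$.

When $d=1$, $k_n$ is bounded in $L^1$, is supported in $B_{2r}$, and has integral $2\Theta_n/(1+\Theta_n)+o(1)$. As $U(0)=1/2$, equation \eqref{k} gives the last assertion. \qed

\appendix
\section{A continuity estimate at small separations}\label{s:app}

We prove Proposition~\ref{p:ratio} by reduction of oscillation, as is usual for boundary Harnack principles (see for example \cite{BKK}). Subadditivity of $h_n$ takes the place of a Harnack inequality. We write $h=h_n$ and $G=G^n$. Throughout, $\rho$ is small and $n$ is large depending on $\rho$. Constants depend on neither.

Let $\tau_*$ be the minimum of $\tau$ and an independent exponential time of mean one. Then $Gf(z)=\bE_z\int_0^{\tau_*}f(Z_t)\dd t$.

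\medskip\noindent\textbf{1) Subadditivity.}
If two lineages have each merged with a third, they have merged with each other. So $h(z+z')\le h(z)+h(z')$, with $h(0)=0$. The function $H(s)=\sup_{B_s}h$ thus satisfies $H(ks)\le kH(s)$ for integers $k\geq1$. Moreover,
\begin{equation}\label{A1}
\int_Dh\ge cs^dH(s)\qquad\text{if }D\subset B(x,s)\text{ and }\mathrm{Vol}(D)\ge\tfrac34V_s .
\end{equation}
Indeed, if $|z|$ is at most a small multiple of $s$, then $D\cap(D-z)$ has volume at least $V_s/4$. Integrate $h(z)\le h(y)+h(y+z)$ over this set.

\medskip\noindent\textbf{2) Leaving a ball.}
Let $0<|z|\le\rho/2$, and let $\vs$ be the exit time of $Z$ from $B_\rho$. Put $m=\bE_z[\vs\wedge\tau_*]$, and let $\pi$ be the law of $Z_\vs$ on $\{\vs<\tau_*\}$. Then $h(z)=m+\pi(h)$ and $m\le\epsilon_n(\rho)h(z)$. We have
\begin{equation}\label{A2}
c\,m\Psi(\rho)\le|\pi|\le Cm\Psi(\rho).
\end{equation}
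The upper bound follows from Lemma~\ref{l:quiet}(i). For the lower bound, Dynkin's formula and \eqref{sub} give $\pi(\phi_{\rho/c_0})\ge(c_1\Psi_n(\rho/c_0)-1)m$.

An exit caused by an event with $r\le4\rho$ lands in $B_{9\rho}$. One with $r>4\rho$ lands in $B_{3r}$. By Lemma~\ref{l:near},
\begin{equation}\label{A3}
h(z)\le2\pi(h)\le18H(\rho)|\pi|+12m\int_{r>4\rho}H(r)\,\dd\Lambda_n .
\end{equation}

\medskip\noindent\textbf{3) Overlap.}
For a stopping time $\vs'$ define a measure on $(0,\infty)$ by
\[
\hat\pi_z=h(z)^{-1}\,\bE_z\big[h(Z_{\vs'});\ |Z_{\vs'}|\in\cdot\,,\ \vs'<\tau_*\big].
\]
We claim that there are $c_2>0$ and arbitrarily small $\rho$ for which, for large $n$, one can choose $\vs'$ such that
\begin{equation}\label{A4}
\bE_z[\vs'\wedge\tau_*]\le Cm,\qquad|\hat\pi_z\wedge\hat\pi_{z'}|\ge c_2\qquad(0<|z|,|z'|\le\rho/2).
\end{equation}

\emph{Case 1: $\limsup_{\rho\to0}\Lambda(r>\rho)/\Psi(\rho)>0$.} Choose $\rho$ with $\Lambda_n(r>4\rho)\ge c\Psi(\rho)$ for large $n$, and take $\vs'=\vs$. By \eqref{A2} and \eqref{A3},
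\[
h(z)\le Cm\int_{r>4\rho}H(r)\,\dd\Lambda_n .
\]
If $|x|\le\rho<r/4<|y|\le r/2$, then $j_r(y-x)\ge cr^{-d}$. By \eqref{J}, $\pi\ge cm\mu$, where
\[
\mu(\dd y)=\int_{r>4\rho}r^{-d}\ind_{\{r/4<|y|\le r/2\}}\,\dd\Lambda_n\,\dd y .
\]
By \eqref{A1}, $\mu(h)\ge c\int_{r>4\rho}H(r)\dd\Lambda_n$. Hence $h\pi/h(z)\ge c_2\,h\mu/\mu(h)$. The right side does not depend on $z$, and \eqref{A4} follows.

\emph{Case 2: $\Lambda(r>\rho)=o(\Psi(\rho))$.} Since $0\le4\Psi(2\rho)-\Psi(\rho)\le3\Lambda(r>\rho)$, we have $\Psi(2\rho)/\Psi(\rho)\to1/4$. So $\Psi(2^i\rho)\le C3^{-i}\Psi(\rho)$ whenever $2^i\rho\le1$. A dyadic decomposition gives
\[
\int_{r>4\rho}H(r)\,\dd\Lambda_n\le C+CH(\rho)\sum_{i\geq0:\,2^i\rho\le1}2^i\Psi_n(2^i\rho)\le C+CH(\rho)\Psi(\rho).
\]
Insert this in \eqref{A3}, use \eqref{A2}, and absorb the term $Cm\le h(z)/2$. We obtain
\begin{equation}\label{A5}
h(z)\le CH(\rho)|\pi| .
\end{equation}

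For each $\e>0$ we have $\Lambda(r>\e\rho)=o(\Psi(\rho))$. This has two consequences as $n\to\infty$ and then $\rho\to0$. First, by \eqref{A2}, $|Z_\vs|/\rho\to1$ in probability under $\pi/|\pi|$. Second, $\psi_n(\theta/\rho)/\Psi(\rho)\to|\theta|^2/(d+2)$.

Take $\vs'=\vs+\eta/\Psi(\rho)$ and $s=\sqrt\eta\,\rho$, where $\eta\in(0,1)$ is a constant chosen below. The first part of \eqref{A4} follows from \eqref{A2}. Since $\hat\pi_z$ involves only $|Z_{\vs'}|$, we may apply an orthogonal map at time $\vs$ that puts $Z_\vs$ on the ray through a fixed unit vector $\mathbf e$. By Lemma~\ref{l:quiet}, the two lineages can be coupled with independent ones on $[\vs,\vs']$, except with probability $C\eta$. For independent lineages the increment of $Z/s$ converges to a Gaussian law with covariance $\frac4{d+2}\mathrm{Id}$. By unimodality this convergence holds in norm.

The law of $Z_{\vs'}$ on $\{\vs'<\tau_*\}$, divided by $|\pi|$, is thus within $C\eta+o(1)$ of a Gaussian law whose density is at least $cs^{-d}$ on $B(\rho\mathbf e,s)$. Here $c$ does not depend on $\eta$. For $\eta$ small enough, the former law therefore dominates $cs^{-d}/2$ times Lebesgue measure on at least $7/8$ of this ball. The sets obtained for $z$ and $z'$ intersect in a set $D$ to which \eqref{A1} applies. By \eqref{A5}, both $\hat\pi_z$ and $\hat\pi_{z'}$ dominate the radial image of $c's^{-d}H(\rho)^{-1}h(y)\ind_D(y)\dd y$. Its mass is at least $c''H(s)/H(\rho)\ge c_2$. This proves \eqref{A4}.

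\medskip\noindent\textbf{4) Reduction of oscillation.}
Let $\Omega(\rho)$ be the upper limit in $n$ that appears in Proposition~\ref{p:ratio}. Let $f$ be radial with values in $[0,1]$, and view $\varphi=Gf/h\in[0,1]$ as a function of the radius. By the strong Markov property and \eqref{A4},
\[
\varphi(|z|)=\hat\pi_z(\varphi)+O(\epsilon_n(\rho)),\qquad|\hat\pi_z|=1-O(\epsilon_n(\rho)).
\]
For fixed $\rho'>\rho$, Lemma~\ref{l:quiet}(i) gives $\hat\pi_z((\rho',\infty))\le C\Psi_n(\rho')\epsilon_n(\rho)$. Cancelling the common part of $\hat\pi_z$ and $\hat\pi_{z'}$, we obtain
\[
\Omega(\rho/2)\le(1-c_2)\,\Omega(\rho')+C_{\rho'}\limsup_n\epsilon_n(\rho).
\]
Let $\rho\to0$ along the values from Step 3, and then let $\rho'\to0$. By Lemma~\ref{l:near}, $\Omega(0+)\le(1-c_2)\Omega(0+)$. Hence $\Omega(0+)=0$. \qed

\end{document}
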